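\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nul}{\operatorname{nul}}

\begin{document}
\title{Approximate cohomology of amenable groups}
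\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an amenable group and let $V,W$ be representations of $G$ over an arbitrary field. We show that an $n$-cocycle whose values are operators $V\to W$ of rank $\le r$ is the coboundary of a cochain of rank $\le C_nr$, once $V$ is altered in at most $C_nr$ dimensions and $W$ is mapped to another representation with a kernel of dimension $\le C_nr$. The constant $C_n$ depends only on $n$.

As a consequence we determine the approximate cohomology $H^n_\mcF(G,\Hom(V,W))$ in every degree: it is $\Ext^n(V,W)$ in the category of representations modulo finite dimensional ones. For operator coefficients this answers a question of Kazhdan and Ziegler.
\end{abstract}

\maketitle

\section{Introduction}

Let $V,W$ be representations, of any dimension, of a discrete group $G$ over a field $k$. An $n$-cochain is an equivariant map $c:G^{n+1}\to\Hom_k(V,W)$. Its coboundary and its rank are
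\[
\partial c(x_0,\dots,x_{n+1})=\sum_i(-1)^ic(x_0,\dots,\hat x_i,\dots,x_{n+1}),\qquad \rk(c)=\sup_x\rk c(x).
\]
If $c$ is a cocycle, then $c(\omega,x_1,\dots,x_n)$ is a primitive of $c$ for each $\omega\in G$, but it is not equivariant. For bounded cocycles of an amenable group with values in a dual Banach module one repairs this by averaging over $\omega$. This gives the vanishing of bounded cohomology \cite{johnson}, and it underlies Kazhdan's theorem on $\ep$-representations \cite{ep}. When size is measured by rank the argument fails, since an average of operators of rank one, if it is defined at all, can have any rank. In this paper we prove a vanishing theorem for the rank.

The problem goes back to Kazhdan and Ziegler \cite{kz}. Using the inverse theorem for the Gowers norms, they showed that a map from $\mF_p^\infty$ to forms of degree $d<p-1$ over $\mF_p$ which is additive up to bounded rank lies within bounded rank of a homomorphism. They read this as a computation of a first approximate cohomology group. They asked whether the bounds can be made linear and independent of the field, and how to describe the groups of degree $n>1$.

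In degree $0$ the problem concerns almost invariant subspaces, for which see \cite{wagner,kp,pr}. In degree $1$, special cases for $G=\mathbb Z$ were settled in \cite{destv,stv}. For maps from $\mF_p^N$ to matrices over $\mF_p$ with defect $r$, Green and Peluse \cite{gp} obtain a linear bound on a set of density $p^{-O(r)}$; this is the main step of their polynomial inverse theorem for the $U^4$ norm. They also report a bound independent of $p>2$, due to Albinhassan, Kelbel, Mercuri and Michalewski. Becker and Chapman \cite{bc} treat approximate actions of amenable groups by permutations, and Bachner \cite{bachner} shows that free groups are not stable in the rank metric. We know of no published result on approximate cohomology in degrees $n>1$.

We need three definitions.

\begin{definition}[Approximate cohomology, \cite{kz}]
Let $C^\bullet$ be the complex of cochains and $C_b^\bullet$ the subcomplex of those with $\rk(c)<\infty$. Then
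\[
H^n_\mcF(G,\Hom(V,W))=H^n(C^\bullet/C_b^\bullet).
\]
\end{definition}

Thus a class is represented by a cochain $a$ with $\rk(\partial a)<\infty$. Unlike \cite{kz}, we do not ask that the rank filtration $\mcF$ exhaust the coefficients.

\begin{definition}[The quotient category]
We write $\mcC$ for the Serre quotient \cite{gabriel} of the category of all representations of $G$ over $k$ by the subcategory of finite dimensional ones, and $\Ext^n_\mcC$ for its Yoneda extension groups.
\end{definition}

\begin{definition}[Modification]
For a linear map $\alpha$ put $\nul\alpha=\dim\Ker\alpha+\dim\Coker\alpha$. An {\em $R$-modification} of $(V,W)$ is a pair of maps of representations $\alpha:V'\to V$, $\beta:W\to W'$ with $\nul\alpha\le R$ and $\dim\Ker\beta\le R$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{Main}
For every $n\ge1$ there is a constant $C_n$ with the following property. Let $G$ be an amenable group, $k$ a field, $V,W$ representations of $G$ over $k$, and $c$ an $n$-cocycle with $\rk(c)\le r$. Then there are a $C_nr$-modification $(\alpha,\beta)$ and an $(n-1)$-cochain $b$ with values in $\Hom(V',W')$ such that
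\[
\beta c\alpha=\partial b,\qquad \rk(b)\le C_nr.
\]
\end{theorem}

This determines approximate cohomology in all degrees.

\begin{corollary}\label{ext}
For every amenable group $G$, every field $k$, all representations $V,W$ and all $n\ge0$ there is a natural isomorphism
\[
\Ext^n_\mcC(V,W)\ \cong\ H^n_\mcF(G,\Hom(V,W)).
\]
\end{corollary}

\begin{proof}
A cochain is freely determined by its values with $x_0=1$. Using linear splittings we see that $C^\bullet$ and $C_b^\bullet$ are exact in $V$ and in $W$. So is $C^\bullet/C_b^\bullet$, which vanishes if $V$ or $W$ is finite dimensional. It therefore descends to $\mcC$, and $H^\bullet_\mcF$ is a $\delta$-functor of $W\in\mcC$. The class of $\mathrm{id}_V$ and the connecting maps give a morphism of $\delta$-functors $\Ext^\bullet_\mcC(V,-)\to H^\bullet_\mcF$.

It is injective in degree $0$, because an equivariant map of finite rank is zero in $\mcC$. Let $a$ represent a class in $H^n_\mcF$, and apply Theorem \ref{Main} to $\partial a$. Then $\beta a\alpha-b$ is a cocycle, $\alpha$ is an isomorphism in $\mcC$, and $\beta$ is a monomorphism in $\mcC$. If $n=0$ this cocycle is an equivariant map whose composite with $W'\to\Coker\beta$ has finite rank. It thus defines a morphism $V\to W$ in $\mcC$ with class $[a]$.

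If $n\ge1$ the cocycle becomes a coboundary in the coinduced module $\operatorname{Map}(G,W')\supset W'$. So every class of positive degree is killed by a monomorphism $W\to W''$ of $\mcC$, and the same is true of $\Ext^n_\mcC$. For both functors, the classes killed by a given $W\to W''$ form the cokernel of the map induced by $W''\to W''/W$ in degree $n-1$. The result follows by induction on $n$.
\end{proof}

In the semisimple case no modification is needed.

\begin{corollary}\label{finite}
Let $G$ be a finite group whose order is invertible in $k$, and let $n\ge1$. Every $n$-cocycle of rank $\le r$ is the coboundary of a cochain of rank $\le3C_nr$. Hence every $(n-1)$-cochain $a$ with $\rk(\partial a)\le r$ is within rank $3C_nr$ of a cocycle.
\end{corollary}

\begin{proof}
Choose equivariant $\alpha',\beta'$ such that $1-\alpha\alpha'$ and $1-\beta'\beta$ are projections of rank $\le C_nr$. Then
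\[
c=\partial(\beta'b\alpha')+(1-\beta'\beta)c+\beta'\beta c(1-\alpha\alpha').
\]
In the last two terms write $c$ as the coboundary of an arbitrary cochain.
\end{proof}

\begin{remark}
Ordinary cohomology does not suffice to describe $H^n_\mcF$, even for trivial coefficients. Let $L$ be infinite dimensional and let $G=L\times L\times(L\otimes L)$ with the product $(u+u',v+v',m+m'+u\otimes v')$. The coordinate $m$ is additive up to rank one. It has unbounded rank on the commutator subgroup, so it is not within bounded rank of a homomorphism.
\end{remark}

We treat only operators, which correspond to the case $d=2$ of \cite{kz}, and we do not compute the constants.

\begin{question}
$a)$ Does Corollary \ref{finite} hold for tensors of any order, with the partition rank?

$b)$ How fast must $C_n$ grow with $n$?
\end{question}

\begin{remark}
The proof does not use Gowers norms. We first find primitives which depend on random parameters but whose images almost do not (Lemma \ref{key}), and then remove the parameters one cohomological degree at a time. Several tools are borrowed. Reducing a defect in a rescaled ultraproduct and then iterating follows \cite{dglt,glmr}. Lemma \ref{lattice} is the argument behind the Harder--Narasimhan filtration \cite{hn}. Passing from operators to their graphs is as in \cite{kp}. The use of links is in the spirit of \cite{kkl}.
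\end{remark}

\section{Proof of Theorem \ref{Main}}

We write $X\ll Y$ if $X\le CY$ with $C$ depending only on the cohomological degrees involved. For subspaces put $(A:B)=\dim A/(A\cap B)$ and $d(A,B)=(A:B)+(B:A)$.

Fix a left invariant mean on $G$. We use variables $\omega_t\in G$ indexed by $t\in\mQ$. A {\em random} object is a function of finitely many of them. For a bounded random number $h$, let $\mE h$ be its iterated mean, in which the last variable is averaged first. For an unbounded $h\ge0$ put $\mE h=\infty$. We never interchange two means.

A {\em copy} of a random object is obtained by an order preserving relabelling of its variables. Relabelling, left translation and adding unused variables do not change $\mE$. The lexicographically ordered set $\{0,\dots,p\}\times\mQ$ is isomorphic to $\mQ$ and may be used in its place. We then write $X_i$ for the copy of $X$ in the group of variables $\{i\}\times\mQ$. Similarly an object $X_{01}$ depending on two groups has copies $X_{ij}$ for $i<j$.

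A {\em bundle} is a random vector space $Y(\omega)$ with a $G$-equivariant structure. Morphisms and subbundles are equivariant and may involve further variables. A representation is a constant bundle. Since $G$ acts freely on nonempty tuples, a choice depending on such a tuple can be made on orbit representatives and extended equivariantly. We always do so; by invariance of the mean, this preserves bounds on $\mE$. In particular subbundles have complements, and every morphism $\theta$ has a generalized inverse $\theta^+$, for which $1-\theta^+\theta$ and $1-\theta\theta^+$ have ranks $\dim\Ker\theta$ and $\dim\Coker\theta$, and $\nul\theta^+=\nul\theta$.

\medskip

We begin with a substitute for averaging. A {\em dimension lattice} is a lattice with a strictly increasing real function $v$ such that $v(a+b)+v(a\cap b)=v(a)+v(b)$, and in which bounded monotone sequences converge. Here the metric is $d(a,b)=(a:b)+(b:a)$, where $(a:b)=v(a)-v(a\cap b)$. The subspaces at finite distance from a given one are an example. A function $\ell$ is {\em submodular} if $\ell(a+b)+\ell(a\cap b)\le\ell(a)+\ell(b)$. Both $(z:a)$ and $(a:z)$ are submodular in $a$, because $(z\cap a)+(z\cap b)\subset z\cap(a+b)$.

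\begin{lemma}\label{lattice}
Let $\ell$ be a continuous submodular function on a dimension lattice, with $\ell(a)+\ell(b)\ge\eta\,d(a,b)$ for some $\eta>0$. Then $\ell$ has a largest minimizer.
\end{lemma}

\begin{proof}
The sublevel sets are bounded, and the excess $\ell-\inf\ell$ is subadditive under both lattice operations. Take $a_j$ of excess $\le2^{-j}$. The limits $\lim_{j}a_i\cap\dots\cap a_j$ have excess $\le2^{1-i}$ and increase with $i$, so they converge to a minimizer. Minimizers are closed under sums. The limit of an increasing sequence of minimizers along which $v$ tends to its supremum is the largest one.
\end{proof}

Let $A$ be a random subspace of a fixed vector space, with values at bounded distance from one another. For $0<\lambda<1$ let $N_\lambda(A)$ be the largest minimizer of
\[
N\mapsto\mE\big[(1-\lambda)(A:N)+\lambda(N:A)\big].
\]

\begin{lemma}\label{median}
$a)$ If $A$ is a subbundle of a representation and $\mE\,d(A_0,A_1)<\infty$, then $N=N_{1/2}(A)$ is a subrepresentation and $\mE\,d(N,A)\le\mE\,d(A_0,A_1)$.

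$b)$ Let $A,A'$ be random subspaces of bounded dimension, and let $\rho$ be a fixed linear map between the ambient spaces. Then $N_\lambda(A)$ decreases with $\lambda$, has dimension $\le\lambda^{-1}\mE\dim A$, and
\[
\int_{1/2}^1\big(\rho N_\lambda(A):N_\lambda(A')\big)\,d\lambda\le\mE(\rho A:A').
\]
\end{lemma}

\begin{proof}
$a)$ The function being minimized is $G$-invariant, and each value of $A_0$ is a competitor.

$b)$ Here $N_\lambda(A)$ is the largest maximizer of
\[
g_{A,\lambda}(N)=\mE\dim(A\cap N)-\lambda\dim N.
\]
Comparison with $N=0$ bounds its dimension. Suppose that $\rho A\subset A'$ and $\mu\le\lambda$. Put $N=N_\lambda(A)$, $N'=N_\mu(A')$, $P=N\cap\rho^{-1}N'$ and $Q=N'+\rho N$. Then $N/P\cong Q/N'$, and $(A\cap N)/(A\cap P)$ embeds in $(A'\cap Q)/(A'\cap N')$. Hence
\[
g_{A',\mu}(Q)-g_{A',\mu}(N')\ge g_{A,\lambda}(N)-g_{A,\lambda}(P)\ge0,
\]
so $\rho N\subset N'$. In particular $N_\lambda(A)$ decreases with $\lambda$.

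The convex function $\varphi_A(\lambda)=\max g_{A,\lambda}$ has subgradient $-\dim N_\lambda(A)$ and tends to $0$ as $\lambda\to1$. Thus $\int_{1/2}^1\dim N_\lambda(A)\,d\lambda=\varphi_A(1/2)$. For general $A,A'$ put $A''=A'+\rho A$. Then $N_\lambda(A'')$ contains $N_\lambda(A')+\rho N_\lambda(A)$, so our integral is at most $\varphi_{A''}(1/2)-\varphi_{A'}(1/2)\le\mE(A'':A')$.
\end{proof}

We will twice argue by contradiction, in the following {\em asymptotic setting}. We are given amenable groups $G_\nu$, fields $k_\nu$ and numbers $r=r_\nu>0$ for $\nu\in\mathbb N$. All objects, including sets of variables and relabellings, are sequences indexed by $\nu$. Limits are taken along a fixed nonprincipal ultrafilter.

Let $Y$ be a bundle and $W$ a representation. An {\em $i$-operator} is an equivariant family $\phi(x;\omega):Y(\omega)\to W$ with $x\in G^i$. Put
\[
\|\phi\|=\lim_\nu\frac1r\sup_x\mE\rk\phi(x;\cdot),
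\]
where the supremum is read as $\infty$ if the rank is unbounded in $(x,\omega)$. The norm of a morphism of bundles is defined in the same way. {\em We identify operators, and morphisms, whose difference has norm zero.} The size of a bundle is $\|Y\|=\|\mathrm{id}_Y\|$, and the codimension of a subbundle $Y'$ is $\|Y/Y'\|$. An object of finite norm or size is called {\em small}. For a family $A$ of subspaces of the target, $\|\phi:A\|$ is the norm of $\phi$ modulo $A$.

A series with $\sum\|\phi^j\|<\infty$ converges. Indeed, take summable $a_j>\|\phi^j\|$. At index $\nu$ add the first $m$ terms, where $m\le\nu$ is maximal such that the first $m$ of these inequalities hold at that index. The same diagonal argument gives countable intersections of subbundles of summable codimensions, and countable direct sums of bundles of summable sizes, with the corresponding bounds on the tails.

Let $i\ge1$ and let $\kappa$ be a finite set of variables. A {\em system over $\kappa$} is an equivariant family of subspaces $A\subset W$ which depends only on $x\in G^i$ and on the variables in $\kappa$, and satisfies $\sup\dim A=O(r)$. Let $F_\kappa$ be the group of $i$-operators $\phi$ on $Y$ with $\inf_A\|\phi:A\|=0$, where $A$ runs through the systems over $\kappa$. It is closed, and membership in it is preserved by composition on the right. We call the elements of $F_\emptyset$ {\em tight}. So a tight operator may depend on $\omega$, but its image is almost contained in a space which does not.

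\begin{lemma}\label{link}
Let $i\ge1$ and let $S$ consist of $m$ variables, numbered $1,\dots,m$ in order.

$a)$ For each $a\in S$ we have
\[
F_{S\setminus a}\cap\sum_{b>a}F_{S\setminus b}=\sum_{b>a}F_{S\setminus\{a,b\}}.
\]

$b)$ If $w_a\in F_{S\setminus a}$ and $\sum_aw_a=0$, then there are $w_{ab}\in F_{S\setminus\{a,b\}}$, $a<b$, with $w_a=\sum_{b>a}w_{ab}-\sum_{b<a}w_{ba}$.

The same holds if the target $W$ is replaced by an equivariant family $U(x)$.
\end{lemma}

\begin{proof}
$a)$ The right side lies in the left. Let $w$ belong to the left side and let $\ep>0$. There are systems $A_b$ over $S\setminus b$, $b\ge a$, such that $P=A_a\cap\sum_{b>a}A_b$ satisfies $\|w:P\|\le\ep$.

Fix $x$ and the variables $1,\dots,a-1$. A superscript $t\in G$ will mean that the variable $a$ is given the value $t$. Choose $t_1,t_2,\dots$, for as long as possible, so that
\[
\mE\,(P^{t_l}:P^{t_1}+\dots+P^{t_{l-1}})>\ep r,
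\]
the mean being over the variables $a+1,\dots,m$. All the $P^t$ lie in $A_a$, so there are at most $\sup\dim A_a/\ep r=O(1)$ steps. The $t_l$ depend only on $x$ and the variables before $a$. Therefore $A_b'=\sum_lA_b^{t_l}$ is a system over $S\setminus\{a,b\}$ for $b>a$, and the stopping rule gives $\|w:\sum_bA'_b\|\le2\ep$.

Write a projection of the target onto $\sum_bA'_b$ as $\sum_b\pi_b$, with $\pi_b$ taking values in $A_b'$. Then $w=\sum_b\pi_bw+w'$, where
\[
\pi_bw\in F_{S\setminus\{a,b\}},\qquad\|\pi_bw\|\le\|w\|,\qquad\|w'\|\le2\ep.
\]
The remainder $w'$ again belongs to the left side. Repeat with $\ep/2,\ep/4,\dots$ and sum the resulting series.

$b)$ By $a)$ we can write $w_1=\sum_{b>1}w_{1b}$. Replace $w_b$ by $w_b+w_{1b}$ for $b>1$, and continue with $a=2$.
\end{proof}

Let $\Phi$ be an additive contravariant functor from bundles to abelian groups. We write $z\alpha$ for $\Phi(\alpha)z$. For $z\in\Phi(Y)$ let $|z|$ be the infimum of the codimensions of the subbundles on which $z$ vanishes. This is subadditive, and $|z\alpha|\le\min(|z|,\|\alpha\|)$. For an operator we have $\|\phi\|\le|\phi|$. The two can differ greatly, since a subbundle is not allowed to depend on $x$.

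Call $\Phi$ {\em complete} if $|z|=0$ implies $z=0$ and every series with $\sum|z^j|<\infty$ converges for $|\cdot|$. By the diagonal argument, $\Hom(-,E)$ and the functor of $i$-operators are complete, and so are their $\|\cdot\|$-closed subfunctors. For $e\in\Phi(E)$ let $\langle e\rangle$ be the subfunctor of all $e\alpha$, and let $(z:e)$ be the value of $|z|$ in $\Phi/\langle e\rangle$. It depends only on $\langle z\rangle$ and $\langle e\rangle$.

\begin{lemma}\label{complete}
Let $\Phi$ be complete.

$a)$ The cokernel of a map $\Psi\to\Phi$ from a complete functor is complete.

$b)$ If $|z|<\infty$, there is a subbundle $K$ of codimension $|z|$ such that $z\alpha=0$ exactly when $\alpha$ factors through $K$. We call it the kernel of $z$.

$c)$ The subfunctors $\langle e\rangle$ at finite distance from a given one form a dimension lattice, with $(\,\cdot:\cdot\,)$ as just defined.
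\end{lemma}

\begin{proof}
$a)$ If $\bar z$ is in the cokernel and $|\bar z|<\ep$, then $\bar z=\bar z\pi$ for a projection with $\|\pi\|<\ep$. So $\bar z$ has a lift with $|\cdot|<\ep$, and series converge. Suppose $|\bar z|=0$ and let $z$ be a lift. Take $\pi_0=1$ and $\pi_j$ with $\bar z=\bar z\pi_j$, $\|\pi_j\|\le2^{-j}$ for $j\ge1$. Put $\sigma_j=\pi_j-\pi_{j+1}$. Then $z\sigma_j$ is the image of some $b^j$, and $z$ is the image of the convergent sum $\sum b^j\sigma_j^+\sigma_j$.

$b)$ Choose increasing subbundles on which $z$ vanishes, with codimensions tending to $|z|$, and choose decreasing complements. The projections onto the complements converge to some $\pi$ with $z=z\pi$ and $\|\pi\|=|z|$. Put $K=\Ker\pi$. If $z\alpha=0$, then $z$ vanishes on $K+\operatorname{Im}\alpha$, which forces $\|\alpha:K\|=0$.

$c)$ The sum of $\langle e\rangle$ and $\langle e'\rangle$ is generated by $(e,e')\in\Phi(E\oplus E')$. Their intersection is generated by the restriction of $e$ to its kernel modulo $\langle e'\rangle$. Hence $(e+e':e')=(e:e')=(e:e\cap e')$. If $\langle e\rangle\supset\langle e'\rangle\supset\langle e''\rangle$ and $K'\supset K''$ are the kernels of $e$ modulo the last two, then $(e':e'')=\|K'/K''\|$. So relative dimension is additive in chains, and we can take $v(e)=(e:e^0)-(e^0:e)$ for a fixed $e^0$.

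A bounded decreasing sequence $\langle e^j\rangle$ is given by decreasing subbundles of the source of $e^1$, and their intersection gives the limit. For a bounded increasing sequence write $\langle e^{j+1}\rangle=\langle e^j\rangle+\langle u^j\rangle$, where the source $E^j$ of $u^j$ has size $(e^{j+1}:e^j)$. The limit is generated by $e^1$ and $\sum u^j\in\Phi(\bigoplus E^j)$.
\end{proof}

Relabelling of the variables acts on all the functors used below and preserves $|\cdot|$. We call $e$ {\em invariant} if all its copies generate the same subfunctor.

\begin{lemma}\label{hull}
Let $\Phi$ be such a complete functor. Suppose that the copies $z_0,z_1$ of an element $z$ are at finite distance, and let $0<\eta\le1$. Put
\[
\ell(e)=(z':e)+\eta\,(e:z'),
\]
where $z'$ is a copy of $z$ whose variables all come after those of $e$. Then $\ell$ has an invariant minimizer, at finite distance from $z$.
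\end{lemma}

\begin{proof}
Any two copies of $z$ are at finite distance, as one sees by comparing both with a later copy. So they lie in one dimension lattice, which is preserved by relabelling. Two choices of $z'$ differ by a relabelling that fixes $e$. Thus $\ell$ is a well defined function on this lattice and is invariant under relabelling. Using one $z'$ for several elements at once, we see that $\ell$ satisfies the hypotheses of Lemma \ref{lattice}. Its largest minimizer is invariant.
\end{proof}

For $q\ge0$ let $T^q(Y)$ be the group of tight $(q+1)$-operators $Y\to W$, and put $T^{-1}=0$. With the coboundary $\partial$ in the variables $x$ this is a complex. Denote its cohomology by $\mcH^q(Y)$. By Lemma \ref{complete} the functor $\mcH^q$ is complete. The next lemma is the basic finiteness statement of the proof.

\begin{lemma}\label{key}
If $z\in T^q(Y)$ is a cocycle, its class satisfies $|[z]|\le\|z\|$.
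\end{lemma}

\begin{proof}
Take a set $S$ of $q+1$ variables which precede those of $Y$ and $z$, and substitute them for $x_0,\dots,x_q$. The kernel $Y'$ of the resulting morphism has codimension $\le\|z\|$. We show that $z$ is a coboundary on $Y'$.

For $S'\subset S$ consider the following complex. An element of degree $j$ is a collection of $i$-operators $w_{i,\kappa}\in F_\kappa$ on $Y'$, where $i\ge1$, $\kappa\subset S'$ and $i+|\kappa|=j+1$. We regard $w_{i,\kappa}(x)$ as a value on the simplex $(x_1,\dots,x_i,\kappa)$ and use the simplicial coboundary, with value zero on simplices having $i=0$. Substituting the variables in $\kappa$ for the last arguments of $z$ gives a cocycle $w$ of degree $q$ for $S'=S$, by the definition of $Y'$. Its component with $\kappa=\emptyset$ is $z$.

Suppose that $|S'|=q+2-i$ and that all components of $w$ with fewer than $i$ arguments $x$ vanish. This holds at first with $i=1$. The cocycle condition on $(x_1,\dots,x_i,S')$ reads
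\[
\sum_{a\in S'}\pm\,w_{i,S'\setminus a}=0.
\]
If $i\le q$, Lemma \ref{link} $b)$ gives an element of degree $q-1$, all of whose nonzero components are $i$-operators, whose coboundary has the same components $w_{i,S'\setminus a}$. Subtract this coboundary, delete one element of $S'$, and pass to $i+1$.

When $i=q+1$ the displayed relation says that $w_{q+1,\emptyset}=0$. During the process this component has changed only by the coboundary of an element of $T^{q-1}(Y')$.
\end{proof}

We next need a way of producing genuine representations. The following definitions, Proposition \ref{stable} and Lemma \ref{uniform} refer to a single group and field. A {\em connection} on a bundle $E$ is a morphism $\rho_{01}:E_1\to E_0$. Its {\em defect} is
\[
\mE\big[\rk(\rho_{01}\rho_{12}-\rho_{02})+\nul\rho_{01}\big].
\]
The {\em cost} of a morphism $\theta:(E',\rho')\to(E,\rho)$ is
\[
\mE\big[\rk(\rho_{01}\theta_1-\theta_0\rho'_{01})+\nul\theta_0\big].
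\]
Cost is subadditive under composition. A representation carries the identity connection. A connection is {\em $r$-uniform} if it has the form $\tau_{xy}:U(y)\to U(x)$ with $x,y\in G$, and $\rk(\tau_{xy}\tau_{yz}-\tau_{xz})+\nul\tau_{xy}\le r$ for all $x,y,z$.

\begin{proposition}\label{stable}
A bundle with a connection of defect $<r$ receives a morphism of cost $\ll r$ from a representation.
\end{proposition}

\begin{lemma}\label{uniform}
There is an absolute constant $C_0$ such that a bundle with a connection of defect $<r$ receives a morphism of cost $\le C_0r$ from a $C_0r$-uniform one.
\end{lemma}

\begin{proof}
Let $D(\omega_0,\omega_1,\omega_2)$ be the integrand in the defect, where each $\omega_i$ now stands for a whole group of variables. Choose $\omega^*$ with $\mE D(\omega^*,\cdot,\cdot)<r$. The same bound holds for $x\omega^*$, $x\in G$. Put $U(x)=E(x\omega^*)$ and $\psi_x(\omega)=\rho(x\omega^*,\omega)$, so that $\mE\nul\psi_x<r$. Given $x,y$, choose $\omega'$ with
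\[
\mE D(x\omega^*,\omega',\cdot)+\mE D(y\omega^*,\omega',\cdot)<2r,
\]
and put $\tau_{xy}=\psi_x(\omega')\psi_y(\omega')^+$. Then $\nul\tau_{xy}<2r$. Comparing $\psi_x(\omega)$ with $\psi_x(\omega')\rho(\omega',\omega)$, and likewise for $y$, we get
\[
\mE\rk(\tau_{xy}\psi_y-\psi_x)\ll r\qquad\text{for all }x,y.
\]
Hence $(\tau_{xy}\tau_{yz}-\tau_{xz})\psi_z$ has mean rank $\ll r$, and so $\rk(\tau_{xy}\tau_{yz}-\tau_{xz})\ll r$.

Now regard $x$ as a variable preceding $\omega$. Up to mean rank $\ll r$, both $\psi_{x_0}(\omega_0)\rho(\omega_0,\omega_1)$ and $\tau_{x_0x_1}\psi_{x_1}(\omega_1)$ equal $\psi_{x_0}(\omega_1)$. So $\psi:E\to U$ has cost $\ll r$, and then so has $\psi^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
It suffices to find an absolute $C$ such that every $r$-uniform $(U,\tau)$ receives a morphism of cost $\le Cr$ from a connection of defect $<r/2C_0$. Indeed, alternating this with Lemma \ref{uniform} halves $r$ each time, with total cost $\ll r$. Once $r<1$ the $\tau_{xy}$ are invertible and $\tau_{xy}\tau_{yz}=\tau_{xz}$. The sections $u$ with $u(x)=\tau_{xy}u(y)$ then form a representation, and evaluation has cost zero.

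Suppose there is no such $C$. Take counterexamples with $C=\nu$ and pass to the asymptotic setting. Let $\Phi(Y)$ be the group of $1$-operators $Y\to U(x)$ modulo tight ones. This is a complete functor.

{\em Step 1: an element at finite distance from its copies.} For a set $S$ of at most six variables, let $Y_S$ be the bundle of tuples $(u_s)_{s\in S}$ with $u_s\in U(s)$ and $u_s=\tau_{st}u_t$ for $s<t$. It embeds with finite codimension in the last $U(s)$. The $1$-operators $\phi_s(x)u=\tau_{xs}u_s$ satisfy $\phi_s-\phi_t\in F_{\{s,t\}}$.

Take $S=\{1,2,3\}$. Lemma \ref{link} $b)$, applied to $\phi_2-\phi_3$, $\phi_3-\phi_1$ and $\phi_1-\phi_2$, gives $b_s\in F_{\{s\}}$ such that $z=\phi_s-b_s$ does not depend on $s$. Since $z-\phi_3$ is small, $f=z$ has the following property:
\begin{equation}\label{near}
\Ker f(x),\quad\Coker f(x)\quad\text{and}\quad\tau_{xy}f(y)-f(x)\quad\text{are small}.
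\end{equation}
Let $z'$ be a later copy, on $Y_{S'}$. The maps from $Y_{S\cup S'}$ to $Y_S$ and $Y_{S'}$ have small cokernels. On $Y_{S\cup S'}$ we have $z-z'\in F_{\{s,t\}}$ for all $s\in S$, $t\in S'$. By Lemma \ref{link} $a)$, varying $t$ gives $z-z'\in F_{\{s\}}$, and then varying $s$ shows that $z-z'$ is tight. So $z$ and $z'$ are at finite distance in $\Phi$.

{\em Step 2: an invariant element.} Lemma \ref{hull} gives an invariant element at finite distance from $z$. The subfunctor it generates is the sum of its intersection with $\langle z\rangle$ and a subfunctor generated on a small bundle. It is therefore generated by an operator $f:E=Y'\oplus Y''\to U(x)$, where $Y'\subset Y_S$ has finite codimension, $f=z$ on $Y'$, and $Y''$ is small. This $f$ satisfies \eqref{near}.

By invariance there are $\rho_{01}:E_1\to E_0$ and $\rho_{10}:E_0\to E_1$ whose copies satisfy
\[
f_i\rho_{ij}-f_j\ \text{ is tight for all }i\ne j.
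\]
It follows that $\Ker\rho_{ij}$ is small, and so are the morphisms
\begin{equation}\label{errors}
\rho_{01}\rho_{12}-\rho_{02},\qquad\rho_{01}\rho_{10}-1,\qquad\rho_{10}\rho_{01}-1.
\end{equation}

{\em Step 3: removing the errors.} Fix $\ep>0$, and let $*$ be a group of variables after $0$ and $1$. Put
\[
\psi=(\rho_{*0}\rho_{01}-\rho_{*1},\ \rho_{*1}\rho_{10}-\rho_{*0}):E_1\oplus E_0\to E_*.
\]
Then $f_*\psi$ is tight, so $\|f_*\psi:A\|\le\ep$ for some system $A$ over $\emptyset$. Let $\psi^1,\dots,\psi^M$ be copies of $\psi$ in which $(0,1)$ is replaced by successive pairs of groups, all preceding the same group $*$. The same $A$ serves for all of them, and $\Ker f_*$ is small. Hence $h(M)=\|(\psi^1,\dots,\psi^M)\|\le M\ep+O(1)$, and $h(M+1)-h(M)\le2\ep$ for some $M$.

Let $B\subset E_*$ be the sum of the images of $\psi^2,\dots,\psi^{M+1}$. It is small, and $\|\psi^1:B\|\le2\ep$. Include all the variables of $B$ in the group $*$. For the groups $i=0,1,2$ before $*$, let $p_i:E_i\to E_*/B$ be induced by $\rho_{*i}$. Then
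\[
\|p_i\rho_{ij}-p_j\|\le2\ep\qquad(i\ne j).
\]
Thus the bundles $K_i=\Ker p_i$ are small, $\rho_{ij}$ maps $K_j$ into $K_i$ up to norm $2\ep$, and each morphism in \eqref{errors} takes values in the appropriate $K_i$ up to norm $\ll\ep$.

For fixed values of the group $i$, regard $K_i$ as a random subspace depending on the group $*$, and put $N_i=N_\lambda(K_i)$. For $\lambda\ge1/2$ these are the copies of a small subbundle $N\subset E$. Apply Lemma \ref{median} $b)$ to $\rho_{01}$ and $\rho_{10}$. Apply it also with $A$ equal to the image of a morphism in \eqref{errors}; such an $A$ does not depend on $*$, so $N_\lambda(A)=A$. Then average over the groups $0,1,2$. At each index $\nu$ the integrands have uniformly bounded variation in $\lambda$, so their Riemann sums converge uniformly and the integral commutes with the mean. We obtain $\lambda=\lambda_\nu$ such that, up to norm $\ll\ep$, both $\rho_{01}$ and $\rho_{10}$ preserve $N$ and the morphisms \eqref{errors} take values in $N$.

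Let $E'$ be a complement of $N$, and let $\pi$ be the projection onto $E'$ along $N$. Then $\rho'_{01}=\pi_0\rho_{01}|_{E_1'}$ is a connection of defect $\ll\ep r$, with approximate inverse $\pi_1\rho_{10}|_{E'_0}$. Regard $x$ as a variable preceding the others. The morphism $f(x):E'\to U(x)$ has cost $O(r)$, because of \eqref{near} and because both $f_0(x_0)\rho'_{01}$ and $\tau_{x_0x_1}f_1(x_1)$ differ from $f_1(x_0)$ by small morphisms. For small $\ep$ this contradicts the choice of the counterexamples.
\end{proof}

We return to a general asymptotic setting. Every class in $\mcH^q$ almost comes from a small representation.

\begin{lemma}\label{rep}
Let $y\in\mcH^q(Y)$ and $\ep>0$. There are a small representation $E$, a class $e\in\mcH^q(E)$ which has zero kernel and equals all its copies, and a morphism $v:Y\to E$, such that $|y-ev|\le3\ep$.
\end{lemma}

\begin{proof}
Let $y=[z]$, and choose a system $A$ over $\emptyset$ with $\|z:A\|\le\ep$. Let $e^M=(y_1,\dots,y_M)$ consist of $M$ successive copies of $y$. By Lemma \ref{key},
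\[
|e^M|\le\|(z_1,\dots,z_M)\|\le M\ep+O(1).
\]
So $(y_{M+1}:e^M)=|e^{M+1}|-|e^M|\le2\ep$ for some $M$. Apply Lemma \ref{hull} to $y$, with $\eta|e^M|\le\ep$. Since $\ell(e^M)\le3\ep$, we get an invariant $e'\in\mcH^q(E')$ with $|e'|<\infty$ and $(y:e')\le3\ep$. Restricting to a complement of its kernel, we may assume that $E'$ is small and the kernel is zero.

There is then a unique morphism $\rho_{01}$ with $e'_0\rho_{01}=e'_1$. It is invertible and satisfies $\rho_{01}\rho_{12}=\rho_{02}$. In other words, it is represented by connections of defect $o(r)$. Proposition \ref{stable} gives a representation $E$ and an isomorphism $\theta:E\to E'$ with $\rho_{01}\theta_1=\theta_0$. Put $e=e'\theta$. Then $e_0=e_1$, so any two copies of $e$ equal a later one. The morphism $v$ exists because the kernel of $y$ modulo $\langle e\rangle$ has codimension $\le3\ep$.
\end{proof}

An {\em enlargement} of $W$ is a map of representations $W\to W'$ with small kernel. Composing with it preserves tightness and increases neither $\|\cdot\|$ nor $|\cdot|$, and we omit it from the notation. Consider the statement
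\begin{itemize}
\item[$(\star_q)$] For all $W$, $Y$, $y\in\mcH^q(Y)$ and $\ep>0$ there is an enlargement of $W$ after which $|y|\le\ep$.
\end{itemize}

Let $V$ be a representation. For $p\ge0$ let $D^{p,q}$ be the group $T^q(V)$, with variables indexed by $\{0,\dots,p\}\times\mQ$. Let $D^{-1,q}$ consist of the tight operators which involve no variables $\omega$. These are ordinary $q$-cochains of rank $O(r)$. The alternating sum of the relabellings which skip one group of variables is a differential $\delta:D^{p,q}\to D^{p+1,q}$, and it commutes with $\partial$.

\begin{lemma}\label{descent}
Let $p,q\ge0$, $\ep>0$, and assume $(\star_j)$ for $0\le j<q$. Suppose that $b\in D^{p,q}$ and $b'\in D^{p+1,q-1}$ satisfy $|\delta b-\partial b'|\le\ep$. Then after an enlargement there are $u\in D^{p-1,q}$ and $t\in D^{p,q-1}$ with
\[
\|b-\delta u-\partial t\|\ll\ep.
\]
In particular this conclusion holds if $\partial\delta b=0$ and $|[\delta b]|\le\ep$.
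\end{lemma}

\begin{proof}
For the last sentence, take a primitive of $\delta b$ on the kernel of $[\delta b]$ and extend it by zero to obtain $b'$.

Suppose first that $\|\delta b\|\ll\ep$. Changing $b$ by norm $\le\ep$, we may assume that its values lie in a system over $\emptyset$. For each $x\in G^{q+1}$ choose a value $\omega^x$ of the first group of variables for which $\delta b(x;\omega^x,\cdot)$ has mean rank $\ll\ep r$. Put
\[
u(x;\omega_0,\dots,\omega_{p-1})=b(x;\omega^x,\omega_0,\dots,\omega_{p-1}).
\]
Then $u$ is tight, and $b-\delta u=\delta b(x;\omega^x,\cdot)$ has norm $\ll\ep$. This settles the case $q=0$.

Let $q\ge1$. Applying $\delta$ to the hypothesis gives $|\partial\delta b'|\ll\ep$. So $\delta b'$ is a cocycle of degree $q-1$ on a subbundle of codimension $\ll\ep$. By $(\star_{q-1})$, after an enlargement it is a coboundary on a subbundle of codimension $\ll\ep$. Extending a primitive by zero, we see that $b'$ satisfies the hypothesis of the lemma for $(p+1,q-1)$. By induction on $q$, after a further enlargement $\|b'-\delta t-\partial t'\|\ll\ep$ for some $t,t'$. Hence $\|\delta(b-\partial t)\|\ll\ep$, and the previous paragraph applies to $b-\partial t$.
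\end{proof}

\begin{lemma}\label{efface}
If Theorem \ref{Main} holds in degrees $1,\dots,q+1$, then $(\star_q)$ holds.
\end{lemma}

\begin{proof}
By induction we may assume $(\star_j)$ for $j<q$. By Lemma \ref{rep} it suffices to treat a class $e=[z]\in\mcH^q(E)$ which equals its copies, where $E$ is a small representation. Then $[\delta z]=0$. Given $\ep>0$, Lemma \ref{descent} provides, after an enlargement, an ordinary $q$-cochain $u$ and a tight $t$ with $\|z-u-\partial t\|\ll\ep$. So $\rk(\partial u)\ll\ep r$.

Apply Theorem \ref{Main} in degree $q+1$ to $\partial u$, at each index $\nu$. After an enlargement we get a map of representations $\alpha:E'\to E$ with $\nul\alpha\ll\ep r$, and an ordinary cocycle $u'$ with $\|u\alpha-u'\|\ll\ep$. Note that $E'$ is small.

If $q=0$, divide $W$ by the image of $u'$, which is a small subrepresentation. If $q\ge1$, embed $W$ in $\operatorname{Map}(G,W)$. There $u'$ has a primitive, whose rank is at most $\dim E'$ and which is therefore tight. In both cases $[u']=0$ after the enlargement. Lemma \ref{key} now gives
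\[
|e\alpha|\le\|z\alpha-\partial(t\alpha)-u'\|\ll\ep.
\]
Since $\|\Coker\alpha\|\ll\ep$, we get $|e|\ll\ep$.
\end{proof}

{\em Proof of Theorem \ref{Main}.} We use induction on $n$. It suffices to find $C=C(n)$ such that every $n$-cocycle $c$ with $\rk(c)\le r$ admits a $Cr$-modification $(\alpha,\beta)$ and a cochain $u$ with
\begin{equation}\label{half}
\rk(u)\le Cr,\qquad\rk(\beta c\alpha-\partial u)\le r/2.
\end{equation}
Indeed, we can repeat this with the cocycle $\beta c\alpha-\partial u$. After finitely many steps its rank is less than $1$. The bounds on modifications and on primitives add, and the theorem follows with $C_n=2C$.

Suppose there is no such $C$. Take counterexamples with $C=\nu$ and pass to the asymptotic setting. By Lemma \ref{efface} we have $(\star_q)$ for $0\le q\le n-2$; for $n=1$ nothing is needed. We will deal with the two remaining degrees by changing $V$. Fix $\ep>0$.

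The cocycle $c$ is tight, and $|[c]|\le1$ by Lemma \ref{key}. Since $c$ involves no variables $\omega$, the kernel $K\subset V$ of $[c]$ satisfies $\mE\,d(K_0,K_1)=o(r)$. By Lemma \ref{median} $a)$ we may take $K$ to be a subrepresentation, of codimension $O(r)$. On $K$ we have $c=\partial b$ with $b\in D^{0,n-1}$.

Now $\partial\delta b=\delta c=0$. Apply Lemma \ref{rep} to $[\delta b]\in\mcH^{n-1}(K)$. We get a small representation $E$, a class $e=[z]$ and a morphism $v_{01}:K\to E$ with
\begin{equation}\label{class}
\big|[\delta b]-ev_{01}\big|\ll\ep.
\end{equation}
Apply $\delta$. Since $e$ equals its copies and has zero kernel, we obtain $\|v_{12}-v_{02}+v_{01}\|\ll\ep$. So
\[
\rho_{01}(\xi,\zeta)=(\xi,\zeta-v_{01}\xi)
\]
is a connection on $K\oplus E$ of defect $\ll\ep r$. Proposition \ref{stable} gives a representation $L$ and a morphism $(\theta',\theta''):L\to K\oplus E$ of cost $\ll\ep r$. Thus $\theta'$ has small kernel and cokernel, and
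\[
\|\theta'_1-\theta'_0\|\ll\ep,\qquad\|\theta''_1-\theta''_0-v_{01}\theta'_1\|\ll\ep.
\]

Apply Lemma \ref{median} $a)$ to the graph of $\theta'$. We get a subrepresentation $V'\subset L\oplus K$ at mean distance $\ll\ep r$ from this graph. Let $\gamma:V'\to L$ and $\alpha:V'\to K$ be the projections. Then $\nul\gamma\ll\ep r$ and $\|\alpha-\theta'\gamma\|\ll\ep$. Hence $\nul\alpha=O(r)$, also when $\alpha$ is regarded as a map to $V$. Moreover $w=\theta''\gamma$ satisfies $\|w_1-w_0-v_{01}\alpha\|\ll\ep$.

Put $\tilde b=b\alpha-zw\in T^{n-1}(V')$. Then $\partial\tilde b=c\alpha$, and by \eqref{class}
\[
|[\delta\tilde b]|=\big|[\delta b]\alpha-e(w_1-w_0)\big|\ll\ep.
\]
Lemma \ref{descent}, with $p=0$ and $q=n-1$, gives an enlargement $\beta$, an ordinary cochain $u$ of rank $O(r)$ and a tight $t$ with $\|\beta\tilde b-u-\partial t\|\ll\ep$. Applying $\partial$, we get
\[
\|\beta c\alpha-\partial u\|\ll\ep.
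\]
The implied constant depends only on $n$, so we can choose $\ep$ to make the left side less than $1/2$. For this $\ep$ the numbers $\nul\alpha$, $\dim\Ker\beta$ and $\rk(u)$ are $O(r)$. Hence \eqref{half} holds with a single constant $C$ for infinitely many $\nu$, contrary to the choice of the counterexamples. \qed

\end{document}
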